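# Resonant Low-energy Anti-neutrinos from the Sun after KamLAND

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that a sizeable fraction of the $^7$Be solar neutrinos can arrive as $\bar\nu_e$, for the measured three-flavour oscillation parameters, while the $^8$B anti-neutrino flux stays below the KamLAND and BOREXINO limits. The mechanism requires a Majorana transition magnetic moment, a megagauss field in the radiative zone, and a long-range $B-L$ force with a coupling below its present limit. The $B-L$ potential of the Sun leaves flavour oscillations unchanged, but creates a $\nu_2\to\bar\nu_1$ resonance at low energies. In an explicit example the $\bar\nu_e$ probability is $0.13$ on the $^7$Be line. We prove a bound, valid to all orders in the magnetic coupling, which keeps it below $1.3\times10^{-5}$ between 8.3 and 13.5 MeV. The signal is a change in the slope of the electron recoil spectrum.

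## 1 Introduction

A flux of anti-neutrinos from the Sun is one of the few ways in which lepton number violation could be seen without a suppression by the neutrino mass. Majorana neutrinos may have transition magnetic moments [1], and these turn neutrinos into anti-neutrinos in the solar magnetic field [2].

Pastor, Semikoz and Valle [3] pointed out that such a flux might lie below the 1.8 MeV threshold of inverse $\beta$ decay, and that the slope of the $\nu e$ recoil spectrum would reveal it. Their example used the twisting-field resonance of ref. [4], with $\Delta m^2\sin2\theta=10^{-8}$ eV$^2$. It gave a $\bar\nu_e$ probability $P_{\bar e}$ of up to $3/8$ on the $^7$Be line and about $0.015$ at 8 MeV, a contrast of 25. BOREXINO has since applied the slope test, and limits the $^7$Be conversion probability to $0.14$ [5].

That example is now excluded, since the solar splitting is $7.5\times10^{-5}$ eV$^2$. Moreover, for an undistorted $^8$B spectrum, at 90% C.L. [6, 5],

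$$
P_{\bar e}<3.5\times10^{-5}\ \ (\text{KamLAND},\ \omega>8.3\text{ MeV}),\qquad
P_{\bar e}<7.2\times10^{-5}\ \ (\text{BOREXINO},\ \omega>1.8\text{ MeV}),
\tag{1}
$$

where $\omega$ is the neutrino energy.

Later mechanisms leave little room for a $^7$Be signal. With the measured parameters, ordinary spin-flavour precession has no level crossing between 1 and 20 MeV [7]. In a smooth field its probability near 1 MeV is about a thousand times smaller than at $^8$B energies [8], so eq. (1) leaves $P_{\bar e}\lesssim10^{-7}$. Turbulent fields [9] also favour high energies. Conversion in vector dark matter [10] does favour low energies, as $\omega^{-2}$. Such a law, normalized to the KamLAND limit at 10 MeV, reaches about $5\times10^{-3}$ on the $^7$Be line. Resonances which select low energies have been built with a sterile state [11], but they produce no $\bar\nu_e$.

In this paper we obtain $P_{\bar e}\sim0.1$ on the $^7$Be line, with a contrast of at least $10^4$, using three active neutrinos and no twist. The additional ingredient is the potential which the neutrons of the Sun generate if $B-L$ is gauged by a very light boson.

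Several elements of the argument are known. Flavour-dependent long-range potentials have been studied in solar oscillations [12]. A light $B-L$ boson coupled to Majorana neutrinos is the setting of ref. [10]. A solar long-range field which itself flips the helicity was considered in ref. [13]. A flavour-universal potential shifts the levels exactly as a twist of the magnetic field does [14, 4], although the twist needed here would have a pitch of about 30 km. To our knowledge the resonance produced by the solar $B-L$ potential, and its use to separate low from high energies, are new.

## 2 The Conversion Probabilities

Let the boson have coupling $g$ and a mass much smaller than $1/R_\odot$, for instance $10^{-17}$ eV. We treat the Majorana masses and moments as effective parameters of the broken $B-L$ phase. The MICROSCOPE test of the equivalence principle requires $g<1.1\times10^{-25}$ [15].

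The $B-L$ charge of neutral matter is its neutron number. All neutrinos therefore feel a potential $-W/2$, and all anti-neutrinos $+W/2$, where

$$
W(r)=\frac{g^2}{2\pi}\int d^3r'\,\frac{N_n(r')}{|\mathbf r-\mathbf r'|}.
$$

Outside the inner core the electron density is well described by $N_e=245\,N_A\,e^{-x}$ cm$^{-3}$, with $x=r/r_0$ and $r_0=R_\odot/10.54$ [16]. For the neutrons we take $N_n=44\,N_A\,e^{-x}$ cm$^{-3}$, which reproduces their total number, $1.9\times10^{56}$. Then

$$
W=W_c\,w(x),\qquad w(x)=\frac2x\left[1-\Big(1+\frac x2\Big)e^{-x}\right],\qquad
W_c=2g^2N_n(0)\,r_0^2=4.56\times10^{40}g^2\ \text{eV}.
\tag{2}
$$

We shall use $R_\odot=3.53\times10^{15}$ eV$^{-1}$ and $r_0=3.35\times10^{14}$ eV$^{-1}$.

In the basis $(\nu_1,\nu_2,\nu_3,\bar\nu_1,\bar\nu_2,\bar\nu_3)$ the evolution along the path is $i\Psi'=\mathcal H\Psi$, with

$$
\mathcal H=\mathcal H_0+\mathcal M,\qquad
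\mathcal H_0=\begin{pmatrix}H&0\\0&\bar H\end{pmatrix},\qquad
\mathcal M=\begin{pmatrix}0&\hat\mu\,(B_x+iB_y)\\ \hat\mu^\dagger(B_x-iB_y)&0\end{pmatrix},
\tag{3}
$$

$$
H=\frac{M^2}{2\omega}+V_e\,vv^\dagger-\frac{W+V_N}{2},\qquad
\bar H=\frac{M^2}{2\omega}-V_e\,v^*v^T+\frac{W+V_N}{2}.
\tag{4}
$$

Here $M^2={\rm diag}(m_i^2)$, $v_i=U_{ei}^*$, $V_e=\sqrt2G_FN_e$ and $V_N=\sqrt2G_FN_n$. The components $B_x,B_y$ are transverse to the path. The matrix $\hat\mu$ of transition moments is antisymmetric, and we write $\mu^2=|\mu_{12}|^2+|\mu_{13}|^2+|\mu_{23}|^2$.

We take [17]

$$
\Delta m^2_{21}=7.5\times10^{-5}\ \text{eV}^2,\qquad |U_{ei}|^2=(0.676,\ 0.302,\ 0.022).
$$

Of the two remaining splittings we need only that both exceed $\Delta m_a^2=2.4\times10^{-3}$ eV$^2$ in modulus. Either mass ordering is allowed.

Since $W$ is proportional to the unit matrix in each block, it drops out of all flavour oscillations. It does move the neutrino levels $E_i$ relative to the anti-neutrino levels $\bar E_j$. To first order in $V_e$,

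$$
\delta(r)\equiv\bar E_1-E_2=W+V_N-(1-|U_{e3}|^2)\,V_e-\frac{\Delta m^2_{21}}{2\omega}.
\tag{5}
$$

Thus $\nu_2$ crosses $\bar\nu_1$ where $W\simeq\Delta m_{21}^2/2\omega$. Because $W$ decreases outwards, higher energies cross at larger radii. Above some energy the crossing lies outside the magnetized region, and the resonance is switched off.

At the crossing the other four levels are at least about $\Delta m^2_{21}/2\omega$ away. The matrix element between the two crossing states has modulus $|\mu_{12}B_\perp|$, up to corrections from matter mixing which are below 1% in our example. The problem reduces to the Landau–Zener one [18], and the fraction of $\nu_2$ converted is

$$
p=1-e^{-\gamma},\qquad \gamma=\frac{2\pi|\mu_{12}B_\perp|^2}{|\delta'|}\bigg|_{\delta=0}.
\tag{6}
$$

Let $f_i$ be the weights of the matter eigenstates in the $\nu_e$ at production. Away from the crossing the propagation is adiabatic, and the mass eigenstates arrive incoherently. Neglecting Earth matter effects, we find

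$$
P_{\bar e}=f_2\,p\,|U_{e1}|^2,\qquad P_{\bar a}=f_2\,p\,(1-|U_{e1}|^2),\qquad
P_e=\sum_if_i|U_{ei}|^2-f_2\,p\,|U_{e2}|^2 ,
\tag{7}
$$

and $P_a=1-P_e-P_{\bar e}-P_{\bar a}$, where $a$ stands for the sum of $\mu$ and $\tau$.

## 3 The $^7$Be Line in BOREXINO

For $\omega=0.862$ MeV one has $\Delta m^2_{21}/2\omega=4.35\times10^{-11}$ eV. By eqs. (2) and (5), the crossing lies between the edge of the production region, $0.15R_\odot$, and the surface for $3.6\times10^{-26}\lesssim g\lesssim7\times10^{-26}$. The whole of this range is allowed by MICROSCOPE. As an example we choose

$$
g=3.7\times10^{-26},\qquad W_c=6.24\times10^{-11}\ \text{eV},\qquad \mu B_0=10^{-5}\,\mu_B\,\text{G}=5.79\times10^{-14}\ \text{eV},
\tag{8}
$$

with $\mu\simeq|\mu_{12}|$, and the toroidal field

$$
\mathbf B=4.2\,B_0\,\Big(1-\frac{r^2}{r_B^2}\Big)^3\,\frac{\hat{\mathbf z}\times\mathbf r}{r_B}\quad(r<r_B=0.4R_\odot),\qquad \mathbf B=0\quad(r>r_B).
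\tag{9}
$$

This field peaks at the value $B_0$ at $r=0.15R_\odot$. Up to the resonance it closely follows the longest-lived fossil mode of ref. [19], and it falls faster beyond.

For that mode the solar oblateness allows $B_0\lesssim7$ MG, and a stability argument gives about 2 MG [19]. Red giants require $\mu<1.5\times10^{-12}\mu_B$ [20], and direct searches $\mu\lesssim6\times10^{-12}\mu_B$ [21]. The product in eq. (8) corresponds to $1.4\times10^{-12}\mu_B$ with 7 MG, or to $5\times10^{-12}\mu_B$ with 2 MG. As in refs. [7, 8], the existence of such a field is an assumption.

The crossing occurs at $x=2.0$, that is $r=0.19R_\odot$. There $w=0.729$, $dw/dx=-0.162$, and the weak terms in eq. (5) add up to $-2.0\times10^{-12}$ eV. Hence

$$
|\delta'|=\frac{(1.01-0.20)\times10^{-11}\ \text{eV}}{r_0}=2.4\times10^{-26}\ \text{eV}^2,\qquad
\gamma=8.7\times10^{-3}\left(\frac{|\mu_{12}|B_\perp}{10^{-6}\mu_B\,\text{G}}\right)^2 .
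\tag{10}
$$

The half-width of the transition region is $\max(|\delta'|^{-1/2},\,2|\mu_{12}B_\perp/\delta'|)=0.002R_\odot$. This is far below the scales on which $\delta'$ and $B_\perp$ vary, so eq. (6) applies. A path which misses the centre by a distance $d$ has $\gamma$ reduced by the factor $(1-d^2/r^2)^{1/2}$. This is a 4% effect for $d=0.05R_\odot$, and we neglect it.

The mean potential at $^7$Be production is $V_e\simeq6.2\times10^{-12}$ eV [22], which gives $f_i=(0.613,\,0.365,\,0.022)$. Eq. (7) becomes

$$
P_{\bar e}=0.247\,p,\quad P_{\bar a}=0.118\,p,\quad P_e=0.525-0.110\,p,\quad P_a=0.475-0.255\,p .
\tag{11}
$$

At the crossing $B_\perp=0.93B_0$, so that

$$
\gamma=0.75,\qquad p=0.53,\qquad P_{\bar e}(^7\text{Be})=0.13 .
\tag{12}
$$

If one imposes the stricter limit on both factors, $1.5\times10^{-12}\mu_B$ and 2 MG, one still finds $P_{\bar e}=0.016$.

We now turn to the recoil spectrum. With $y=T/\omega$, where $T$ is the electron recoil energy, the tree-level cross section for a neutrino is

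$$
\frac{d\sigma}{dT}=\frac{2G_F^2m_e}{\pi}\,\Sigma(y),\qquad
\Sigma=g_L^2+g_R^2(1-y)^2-g_Lg_R\frac{m_e}{\omega}\,y .
$$

Here $g_R=\sin^2\theta_W=0.231$, and $g_L=g_R+1/2$ for $\nu_e$ or $g_R-1/2$ for $\nu_a$. For anti-neutrinos $g_L$ and $g_R$ are interchanged. Weighting the four species with eq. (11), we obtain for $0\le y\le0.771$

$$
\Sigma=\big[0.315+0.053(1-y)^2-0.035\,y\big]+p\,\big[-0.058+0.121(1-y)^2-0.019\,y\big].
\tag{13}
$$

The second bracket changes sign at $T=0.24$ MeV. For $p=0.53$ the spectrum rises by 9% at $T=0$ and falls by 12% at the edge, while the total rate falls by only 2%. The reason is that $\nu_2$ and $\bar\nu_1$ have similar total cross sections. The information is therefore in the slope, the observable proposed in ref. [3].

The BOREXINO limit of $0.14$ [5] was derived for a direct $\nu_e\to\bar\nu_e$ conversion, whose final composition differs from eq. (11). Our example is close to the sensitivity of that analysis. Whether it survives can be decided only by a new fit with eq. (13), which we have not made. Such a fit would limit $p$, and so $|\mu_{12}|B_\perp$ through eq. (10).

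## 4 KamLAND and BOREXINO Limits

In this section we show that the same parameters satisfy eq. (1). First-order perturbation theory is not enough for this purpose, since $\mu B_0r_B\simeq80$. We therefore derive a bound which holds to all orders, for arbitrary $\mu_{ij}$ and an arbitrary twist.

Let $s\in[0,L]$ run from the production point to the end of the magnetized region. Put $b(s)=\mu(B_x+iB_y)$, so that $b(L)=0$. Suppose that $\mathcal H$ is twice continuously differentiable, and that for some constants $G$, $b_0$ and $\ell$ the following hold along the path:

(i) every eigenvalue of $H$ differs from every eigenvalue of $\bar H$ by at least $G+2b_0$;

(ii) $|b|\le b_0$, $|b'|\le b_0/\ell$ and $|b''|\le b_0/\ell^2$;

(iii) $\|\mathcal H'\|\le G/\ell$ and $\|\mathcal H''\|\le G/\ell^2$, in operator norm.

If $\vartheta\equiv\sqrt2\,b_0/G\le1/9$, then for any initial neutrino state the total anti-neutrino probability obeys

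$$
P_{\bar\nu}\le\vartheta^2\left[\frac{|b(0)|}{b_0}+\frac{6+22L/\ell}{G\ell}\right]^2 .
\tag{14}
$$

The derivation follows the adiabatic method of Kato [23] and the subspace estimates of Davis and Kahan [24]. We keep track of the small factor $\vartheta$ at each step.

We write $\|Z\|_2=({\rm tr}\,Z^\dagger Z)^{1/2}$. If two Hermitian matrices $h_1,h_2$ have spectra at least $G$ apart, then

$$
h_2Z-Zh_1=Y\quad\Longrightarrow\quad\|Z\|_2\le\|Y\|_2/G ,
\tag{15}
$$

and the solution $Z$ exists and is unique. This is seen by writing the equation in their eigenbases. Note also that an antisymmetric $3\times3$ matrix has $\|\hat\mu\|=\mu$ and $\|\hat\mu\|_2=\sqrt2\mu$.

*The neutrino-like levels.* Since $\|\mathcal M\|\le b_0$, Weyl's inequality and (i) divide the eigenvalues of $\mathcal H$ into two groups of three, at least $G$ apart. Let $\Lambda$ project on the group near the spectrum of $H$, let $Q=1-\Lambda$, and let $\Pi$ project on pure neutrinos. The matrix $Z=Q\Pi$ satisfies $\mathcal HZ-Z\mathcal H_0=Q\mathcal M\Pi$. Applying eq. (15) on the ranges of $Q$ and $\Pi$ gives

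$$
\|(1-\Pi)\Lambda\|_2=\|Q\Pi\|_2\le\sqrt2\,|b|/G\le\vartheta .
\tag{16}
$$

The first equality holds because both squares equal $3-{\rm tr}\,\Pi\Lambda$.

The derivatives of $\mathcal H_0$ commute with $\Pi$. Hence, for $k=1,2$,

$$
Q\mathcal H^{(k)}\Lambda=Q\mathcal M^{(k)}\Lambda+Q\Pi\,\mathcal H_0^{(k)}\Lambda+Q\,\mathcal H_0^{(k)}(1-\Pi)\Lambda .
$$

The first term is one of the two off-diagonal blocks of a Hermitian matrix, so its norm is at most $\|\mathcal M^{(k)}\|_2/\sqrt2\le\vartheta G/\ell^k$. Each of the other two obeys the same bound, by eq. (16) and $\|\mathcal H_0^{(k)}\|\le\|\mathcal H^{(k)}\|$. Thus

$$
\|Q\mathcal H^{(k)}\Lambda\|_2\le3\vartheta G/\ell^k .
\tag{17}
$$

*The co-moving frame.* Define the unitary matrix $O$ by $O'=[\Lambda',\Lambda]\,O$ and $O(0)=1$. Then $O^\dagger\Lambda O$ is constant. In blocks labelled 1 (range of $\Lambda(0)$) and 2 (range of $Q(0)$),

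$$
O^\dagger\mathcal HO=\begin{pmatrix}h_1&0\\0&h_2\end{pmatrix},\qquad
A\equiv O^\dagger O'=\begin{pmatrix}0&-F^\dagger\\F&0\end{pmatrix}.
$$

The components of $O^\dagger\Psi=(\phi_1,\phi_2)$ obey

$$
i\phi_1'=h_1\phi_1+iF^\dagger\phi_2,\qquad i\phi_2'=h_2\phi_2-iF\phi_1 .
\tag{18}
$$

Put $S(Z)=h_2Z-Zh_1$, $S'(Z)=h_2'Z-Zh_1'$ and $C_k=(O^\dagger\mathcal H^{(k)}O)_{21}$. For any matrix $X$ one has $(O^\dagger XO)'=O^\dagger X'O+[O^\dagger XO,A]$. Taking $X=\mathcal H$ and then $X=\mathcal H'$ gives

$$
h_j'=(O^\dagger\mathcal H'O)_{jj},\qquad S(F)=-C_1,\qquad C_1'=C_2+S'(F).
$$

It follows that $\|S'(Z)\|_2\le(2G/\ell)\|Z\|_2$ and $S(F')=-C_2-2S'(F)$.

Now define $K$ by $S(K)=-iF$, so that $S(K')=-iF'-S'(K)$. Eqs. (15) and (17) give in turn

$$
\|F\|_2\le\frac{3\vartheta}{\ell},\qquad
\|F'\|_2\le\frac{15\vartheta}{\ell^2},\qquad
\|K\|_2\le\frac{3\vartheta}{G\ell},\qquad
\|K'\|_2\le\frac{21\vartheta}{G\ell^2}.
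\tag{19}
$$

*The transition amplitude.* By eq. (18) and the definition of $K$, the vector $\eta=\phi_2+K\phi_1$ satisfies

$$
i\eta'=h_2\eta+iK'\phi_1+iKF^\dagger\phi_2 .
$$

The first term conserves the norm, and $|\phi_1|,|\phi_2|\le1$. Therefore

$$
|\eta(L)|-|\eta(0)|\le\frac{(21\vartheta+9\vartheta^2)L}{G\ell^2}\le\frac{22\,\vartheta L}{G\ell^2}.
$$

At each end $|\eta|$ and $|\phi_2|$ differ by at most $3\vartheta/(G\ell)$. At $s=0$, eq. (16) gives $|\phi_2|\le\vartheta|b(0)|/b_0$. At $s=L$ the field vanishes, so $Q=1-\Pi$ and $|\phi_2|^2=P_{\bar\nu}$. Adding these terms proves eq. (14).

We next check the hypotheses for the example of section 3. The matter term $V_evv^\dagger$ has eigenvalues $0$ and $V_e$. By eq. (4),

$$
\bar E_j-E_i=\frac{m_j^2-m_i^2}{2\omega}+W+V_N-\epsilon_{ij},\qquad0\le\epsilon_{ij}\le2V_e .
$$

The Standard Solar Model has $V_e\le7.9\times10^{-12}$ eV and $V_N\le4.0\times10^{-12}$ eV [16]. Hence $W+V_N\le6.64\times10^{-11}$ eV everywhere.

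For a lower bound, divide $r<r_B$ at $0.2R_\odot$ and $0.3R_\odot$. On the three intervals, in units of $10^{-11}$ eV, $W$ exceeds $4.44$, $3.51$ and $2.82$, while $2V_e$ is below $1.58$, $0.46$ and $0.16$. So $W-2V_e>2.6\times10^{-11}$ eV, and (i) holds whenever

$$
G+2b_0\le\min\left(2.6\times10^{-11}\ \text{eV}-\frac{\Delta m_{21}^2}{2\omega},\ \ \frac{\Delta m_a^2}{2\omega}-6.64\times10^{-11}\ \text{eV}\right).
\tag{20}
$$

Along any straight line the field (9) has $|\mathbf B'|\le5.4B_0/r_B$ and $|\mathbf B''|\le40B_0/r_B^2$. Thus (ii) holds with $b_0=\mu B_0$ for any $\ell\le0.05R_\odot$, and $L\le0.8R_\odot$.

For (iii), eq. (2) gives $|dw/dx|\le0.17$, and the second derivative of $w$ in any direction is at most $1/(3r_0^2)$. For the weak potentials we allow first and second derivatives up to $V/(0.1R_\odot)$ and $2V/(0.1R_\odot)^2$, with $V=7.9\times10^{-12}$ eV. These values are larger than those of the solar model. Altogether

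$$
\|\mathcal H'\|<3.9\times10^{-26}\ \text{eV}^2,\qquad\|\mathcal H''\|<2.3\times10^{-40}\ \text{eV}^3 .
$$

The anti-neutrinos arrive as an incoherent mixture of mass eigenstates, so $P_{\bar e}\le0.68\,P_{\bar\nu}$. Taking the worst case $|b(0)|=b_0$ in eq. (14), we obtain the following bounds, each valid at every energy of its interval.

| $\omega$ (MeV) | $G$ ($10^{-11}$ eV) | $\ell/R_\odot$ | $\vartheta$ | bracket in eq. (14) | bound on $P_{\bar e}$ |
|---|---|---|---|---|---|
| 8.3–13.5 | 2.1 | 0.05 | $3.9\times10^{-3}$ | 1.10 | $1.3\times10^{-5}$ |
| 3–15 | 1.33 | 0.05 | $6.2\times10^{-3}$ | 1.15 | $3.5\times10^{-5}$ |
| 1.8–16.8 | 0.49 | 0.035 | $1.7\times10^{-2}$ | 1.84 | $6.5\times10^{-4}$ |

The limits in eq. (1) concern averages weighted with the $^8$B spectrum and the inverse $\beta$ decay cross section. Above 8.3 MeV, less than 5% of this weight lies beyond 13.5 MeV and less than 1% beyond 15 MeV. The average there is thus below $2.2\times10^{-5}$. Over the full range, less than 1% of the weight lies outside 3–15 MeV, and the average is below $4.2\times10^{-5}$. Both limits are satisfied.

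Comparing the first row with eq. (12),

$$
\frac{P_{\bar e}(0.862\ \text{MeV})}{P_{\bar e}(8.3\text{–}13.5\ \text{MeV})}\gtrsim10^4 .
\tag{21}
$$

The bound is dominated by the field at the production point. If the field vanishes there, the first row drops to $10^{-7}$.

Three cases lie outside this bound.

- A field in the outer Sun would extend the resonance up to 3.2 MeV, the energy which crosses at the surface, with a strength given by eq. (6). Higher energies cross outside the Sun, where a field of 1 G gives $\gamma<10^{-10}$.
- Small-scale turbulence in the convective zone would add its own contribution [9].
- A larger $g$ moves the resonance to the $pp$ neutrinos. For $g=7\times10^{-26}$, eqs. (6) and (7) give $P_{\bar e}\simeq0.03$ at 0.23 MeV. A crossing which involves the third mass eigenstate then occurs at $^8$B energies, and (i) fails. It should be harmless if $\mu_{13},\mu_{23}\ll\mu_{12}$, but we have not proved a bound for this case.

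## 5 Conclusions

We have shown that the measured oscillation parameters and the inverse $\beta$ decay limits do not exclude a large low-energy $\bar\nu_e$ flux from the Sun. A solar $B-L$ potential produces a $\nu_2\to\bar\nu_1$ crossing which lies inside the magnetized region for $^7$Be neutrinos and outside it for the detectable $^8$B neutrinos.

In our example the $^7$Be probability is $0.13$. This is about six orders of magnitude above what KamLAND allows for ordinary precession in a smooth field, and more than twenty times what it allows for an $\omega^{-2}$ law. The contrast between low and high energies is at least $10^4$, compared with 25 in ref. [3]. The low-energy value rests on the Landau–Zener formula and an exponential solar model. The high-energy bound, eq. (14), holds to all orders for any field which meets its hypotheses.

The price is a new long-range force and a strong fossil field, and the scenario can be tested in two independent ways. It predicts the recoil spectrum of eq. (13), which can be confronted with the existing BOREXINO data. It also predicts a titanium–platinum Eötvös parameter of about $5\times10^{-16}$, an order of magnitude below the present limit [15].
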